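\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\title{A linear \EP{} bound for $A$-paths of length zero\\ modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomas and Yoo proved that $A$-paths of length $0$ modulo a prime $p$ have the \EP{} property, with a bounding function that is at least exponential. We show that a linear function suffices: a graph without $k$ disjoint such paths has $O(p^{48}k)$ vertices meeting all of them. The dependence on $k$ is optimal, and the dependence on $p$ is necessarily at least linear. The result holds for every residue and for undirected group-labelled graphs. We also reduce Wollan's $O(k^4)$ bound for nonzero $A$-paths to $21(k-1)$ for abelian groups with no element of order two.
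\end{abstract}

\section{Introduction}

For a vertex set $A$, an \emph{$A$-path} is a path with at least one edge that meets $A$ in its two ends and nowhere else. Gallai \cite{Gal} proved that if a graph has no $k$ disjoint $A$-paths, then $2k-2$ vertices meet them all. Mader \cite{Mad} obtained the same bound for $A$-paths joining distinct parts of a partition of $A$, and Chudnovsky et al.\ \cite{Chu} obtained it for nonzero $A$-paths in directed group-labelled graphs. In general, $f$ is an \emph{\EP{} function} for a family of $A$-paths if every graph has either $k$ disjoint members of the family or at most $f(k)$ vertices meeting every member. The family has the \emph{\EP{} property} if such a function exists.

We work with undirected labellings. For an abelian group $\Gamma$, a \emph{$\Gamma$-labelled graph} is a graph $G$ with a map $\gamma:E(G)\to\Gamma$. The \emph{weight} $\gamma(Q)$ of a path or cycle $Q$ is the sum of its labels, and $Q$ is called \emph{zero} or \emph{nonzero} according to its weight. Length modulo $p$ is the case $\Gamma=\Zp$ and $\gamma\equiv1$.

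Wollan \cite{Wol} showed that $50k^4$ is an \EP{} function for nonzero $A$-paths in this model. For zero $A$-paths, Bruhn, Heinlein, and Joos \cite{BHJ} gave the bound $10k$ modulo $2$ and showed that no bound exists for composite moduli greater than $4$. Bruhn and Ulmer \cite{BU} established the property modulo $4$, and Thomas and Yoo settled the remaining moduli.

\begin{theorem}[Theorem 1.3 in \cite{TY}]\label{thm:TY}
For every odd prime $p$, the zero $A$-paths in $\Zp$-labelled graphs have the \EP{} property.
\end{theorem}

Kwon and Yoo \cite{KY} later determined all finite abelian groups $\Gamma$ and sets $\Lambda\subseteq\Gamma$ for which $A$-paths with weight in $\Lambda$ have the property. Both proofs go through large walls. The function in \cite{TY} satisfies $f(k)\geq2f(k-1)$, and to our knowledge no polynomial bound in Theorem \ref{thm:TY} was known, even for $p=3$. Our main result is a bound that is linear in $k$ and polynomial in $p$.

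\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $p$ be an odd prime, let $k\geq1$, and let $(G,\gamma)$ be a $\Zp$-labelled graph with $A\subseteq V(G)$. Then either $G$ contains $k$ disjoint zero $A$-paths, or some set of at most $cp^{48}(k-1)$ vertices meets every zero $A$-path.
\end{theorem}

Since $(p-1)(k-1)/2$ vertices may be needed, the optimal function is $\Theta(k)$ for each fixed $p$. We do not determine the optimal power of $p$. The proof needs a linear form of Wollan's theorem, which we prove for a larger class of groups.

\begin{theorem}\label{thm:nonzero}
Let $\Gamma$ be an abelian group with no element of order two. Then $21(k-1)$ is an \EP{} function for nonzero $A$-paths in $\Gamma$-labelled graphs.
\end{theorem}

The proof of Theorem \ref{thm:main} uses no walls. In their place we construct many paths rooted in $A$ that lie behind a separation and are well connected to the rest of the graph. Several ingredients come from earlier work. From \cite{TY} we take two lemmas, the division into a balanced and an unbalanced case, and the use of the Cauchy-Davenport Theorem along a chain of cycles. The connectivity of minimum hitting sets is a standard tool; see \cite{Reed,GHKKO}. Grouping terminals into connected pieces is familiar from routing \cite{CKS}, slicing an edge-minimal linkage is in the spirit of \cite{RST}, and pairing vertices in a subcubic tree is as in \cite{BHJ}.

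Section \ref{sec:weights} gives consequences of Theorem \ref{thm:main} and the lower bound. Section \ref{sec:prelim} collects our tools and proves Theorem \ref{thm:nonzero}. Theorem \ref{thm:main} is proved in section \ref{sec:main}.

\section{$A$-paths of prescribed weights}\label{sec:weights}

\begin{cor}\label{cor:sets}
Let $p$ be an odd prime and $\Lambda\subseteq\Zp$. Then $c|\Lambda|p^{48}(k-1)$ is an \EP{} function for $A$-paths with weight in $\Lambda$.
\end{cor}
\begin{proof}
For $\ell\in\Lambda$, subtract $\ell/2$ from the label of each edge once for each of its ends in $A$, as in \cite{TY}. The $A$-paths of weight $\ell$ become the zero $A$-paths. Apply Theorem \ref{thm:main} for each $\ell$ and take the union of the hitting sets.
\end{proof}

By \cite[Theorem 1.4]{TY}, $A$-paths of weight $\ell\in\Gamma$ have the \EP{} property only if $\Gamma$ is cyclic of order $4$ or of prime order, or $\Gamma\cong(\mathbb Z/2\mathbb Z)^r$ and $\ell=0$. In the cases with $2\Gamma=0$, linear bounds are given in \cite{Chu} and \cite[section 2.2]{TY}. We therefore obtain a dichotomy.

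\begin{cor}
Let $\Gamma\not\cong\mathbb Z/4\mathbb Z$ be an abelian group and let $\ell\in\Gamma$. If $A$-paths of weight $\ell$ have an \EP{} function, then they have a linear one.
\end{cor}

The lower bound is a finite version of the construction in \cite[section 2.1]{TY}.

\begin{prop}
Let $p$ be an odd prime. Every \EP{} function $f$ for $A$-paths of length $0$ modulo $p$ satisfies $f(k)\geq(p-1)(k-1)/2$.
\end{prop}
\begin{proof}
Let $n=(p-1)/2$ and take an $n\times n$ grid with all labels $0$. For $1\leq i\leq n$, join a new vertex $u_i$ to the left end of row $i$ with label $i$, and a new vertex $w_i$ to the right end of row $n+1-i$ with label $-i$. Let $A$ consist of the new vertices. The zero $A$-paths are the $u_i$-$w_i$-paths, and any two of them meet by planarity.

A set of fewer than $n$ vertices misses some column. There are $n$ zero $A$-paths that are disjoint outside this column, so the set misses one of them. Now replace each edge by a path whose length is congruent to its label, and take $k-1$ disjoint copies.
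\end{proof}

\begin{problem}
Is $O(pk)$ an \EP{} function for $A$-paths of length $0$ modulo a prime $p$? Is there a linear function for $A$-paths of length $0$ modulo $4$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

An \emph{$S$-$T$-path} meets $S$ only in its first vertex and $T$ only in its last; it may be trivial. An \emph{$S$-$T$-linkage} is a set of disjoint $S$-$T$-paths. A \emph{3-fan} from $v\notin T$ to $T$ consists of three $v$-$T$-paths that pairwise share only $v$. Constants hidden in $O(\cdot)$ are absolute. We use the following standard facts; for the first two, see \cite[section 3.3]{Die}.

\begin{itemize}
\item[(F1)] For every $S$-$T$-linkage $\mcl$ there is a maximum $S$-$T$-linkage whose first vertices include those of $\mcl$.
\item[(F2)] If $q$ connected subgraphs each meet $S$ and $T$, and no vertex lies in more than $b$ of them, then their union contains an $S$-$T$-linkage of size at least $q/b$. This follows from Menger's theorem.
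\item[(F3)] (Mader \cite{Mad}) If $T$ is partitioned and there are at most $q$ disjoint $T$-paths joining distinct parts, then at most $2q$ vertices meet all such paths.
\item[(F4)] (Erd\H{o}s-Szekeres) A sequence of $n^2$ distinct numbers has a monotone subsequence of length $n$.
\item[(F5)] (Erd\H{o}s-Gallai) A simple graph on $m$ vertices with no path of $p$ edges has at most $(p-1)m/2$ edges.
\item[(F6)] (Cauchy-Davenport) For $p$ prime, every element of $\Zp$ is a subset sum of any given sequence of $p-1$ nonzero elements.
\end{itemize}

For the rest of this section, $\Gamma$ is an abelian group with no element of order two.

\subsection{Graphs in which all $T$-paths are zero}

A \emph{3-block} is a maximal set of at least four vertices, no two of which can be separated by deleting at most two other vertices. If $W$ is a 3-block of $H$, then every component of $H-W$ has at most two neighbours in $W$. We quote two results from \cite{TY}.

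\begin{lemma}[Lemma 3.2 in \cite{TY}]\label{lem:cycle}
If a nonzero cycle is joined to a set $T$ by three disjoint paths, then the union of the cycle and these paths contains a nonzero $T$-path.
\end{lemma}

\begin{lemma}[Lemma 4.8 in \cite{TY}]\label{lem:TYmenger}
Let $W$ be a 3-block of $G-A$ such that every $W$-path in $G-A$ is zero. Let $U\subseteq W$, $\ell\in\Gamma$, and $t\geq1$. Then either there are $t$ disjoint $A$-$U$-paths of weight $\ell$, or fewer than $12t$ vertices meet all of them.
\end{lemma}

The next lemma is implicit in \cite{TY}.

\begin{lemma}\label{lem:closure}
Suppose that every $T$-path in a $\Gamma$-labelled graph $H$ is zero. Let $W$ consist of $T$ and all vertices with a 3-fan to $T$. Then every component of $H-W$ has at most two neighbours in $W$, and every path with both ends in $W$ is zero.
\end{lemma}
\begin{proof}
Add four new vertices to $T$ and join all pairs in $T$ by edges labelled $0$. All $T$-paths are still zero and $W$ is now a 3-block, which gives the first assertion.

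Let $B$ be the graph on $W$ with an edge $uv$ labelled $\alpha$ whenever $H$ has a $W$-path of weight $\alpha$ from $u$ to $v$. Then $B$ is 3-connected. Its $T$-paths correspond to $T$-paths of $H$ and so are zero. By Lemma \ref{lem:cycle}, every cycle of $B$ of length at least three is zero. The ends of an edge $e$ of $B$ are joined by two internally disjoint paths of length at least two. The three cycles formed with $e$ are zero, so $2\gamma(e)=0$ and hence $\gamma(e)=0$.
\end{proof}

The edges added in this proof, with $T=U$, lie on no $A$-$U$-path. Thus Lemma \ref{lem:TYmenger} gives the following.

\begin{cor}\label{cor:menger}
If $U\subseteq V(G-A)$ and every $U$-path in $G-A$ is zero, then the conclusion of Lemma \ref{lem:TYmenger} holds for all $\ell$ and $t$.
\end{cor}

\subsection{Nonzero $A$-paths}

The idea is to shrink each path of a maximum packing to a piece that few paths from $A$ can reach, while keeping enough of these paths that any six can be spared.

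\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
Let $j$ be the maximum number of disjoint nonzero $A$-paths. A \emph{core} is a path with no internal vertex in $A$, together with a set of \emph{feet} among its vertices outside $A$. Its \emph{points} are its feet and its ends in $A$. A point is an \emph{anchor} if it lies in $A$ or has points on both sides. A core is \emph{firm} if, whenever at most six feet are removed from the set of feet, some two anchors are joined by a nonzero subpath.

A \emph{system} consists of $j$ disjoint firm cores and disjoint \emph{tails}, one from each foot to $A$, each meeting the cores only in its foot. An anchor outside $A$ has a 3-fan to $A$ formed by its core and the tails. Hence, by Lemma \ref{lem:closure}, a core with two anchors joined by a nonzero subpath contains, together with its tails, a nonzero $A$-path.

A maximum packing is a system with no feet. Choose a system whose cores have minimum total length and, subject to this, as many feet as possible.

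\begin{claim}
Every core has at most $21$ points.
\end{claim}
\begin{proof}
Suppose a core has points $z_1,\dots,z_q$ in this order, with $q\geq22$. Regard the subpaths spanned by the first eleven points and by the last eleven as cores. If each had two anchors joined by a nonzero subpath, we would obtain $j+1$ disjoint nonzero $A$-paths. So we may assume that the anchors of the first are pairwise joined by zero subpaths. These anchors are $z_2,\dots,z_{10}$, and also $z_1$ if $z_1\in A$.

Delete the part of the core before $z_2$, and the tail of $z_1$ if it has one. After at most six feet are removed, the only anchors lost through this deletion are $z_1$ (if $z_1\in A$) and the first remaining foot among $z_2,\dots,z_{10}$. The second remaining foot is still an anchor, and it is joined to the lost ones by zero subpaths. So the shorter core is firm, a contradiction.
\end{proof}

Let $A_0$ be the set of ends of cores in $A$. Adding feet preserves firmness, so by (F1) the tails form a maximum linkage from the cores to $A$ in $G-A_0$. By Menger's theorem, a set $X$ of at most $21j$ vertices separates the cores from $A$. Suppose that a nonzero $A$-path $Q$ avoids $X$. Then $Q$ avoids the cores.

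Split $Q$ into consecutive disjoint subpaths $Q_1,\dots,Q_r$, where $Q_r$ meets at most three tails and each of the others meets exactly three. For $i<r$, follow these three tails from $A$ to their first vertices on $Q_i$, and let $z_i$ be the middle one of these vertices. Then $z_i$ has a 3-fan to $A$ formed by $Q_i$ and the three tails. Let $z_0$ and $z_r$ be the first and last vertices of $Q$.

For some $i$, the subpath of $Q$ from $z_i$ to $z_{i+1}$ is nonzero. Consider the subpath spanned by $Q_i$ and $Q_{i+1}$, where $Q_0$ is empty. By Lemma \ref{lem:closure}, there is a nonzero $A$-path in the union of this subpath and the at most six tails meeting it, with their feet deleted. By firmness, the cores and the other tails contain $j$ further disjoint nonzero $A$-paths. This contradiction shows that $X$ meets every nonzero $A$-path.
\end{proof}

\section{A linear bound for zero $A$-paths}\label{sec:main}

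Fix an odd prime $p$ and let $\Gamma=\Zp$. We begin with an outline.

A large hitting number yields many paths from $A$ whose ends cannot cheaply be cut off from the zero $A$-paths. We call such a structure a rake, and our task is to bound its size. In subsection \ref{sec:stalks} we turn a large rake into many \emph{stalks} rooted in $A$, which the relevant part of the graph touches only at designated \emph{ports}. In subsection \ref{sec:find} we find many disjoint nonzero paths between ports. In subsection \ref{sec:use} we combine these paths with the stalks to exceed the packing number. Subsection \ref{sec:proof} constructs the rakes and completes the proof.

\subsection{Robust sets}

We need a slightly more general setting. Until subsection \ref{sec:proof}, $(G,\gamma)$ is a $\Gamma$-labelled graph, $A$ is an independent set whose vertices are coloured, and $G'=G-A$. A \emph{good} path is a zero $A$-path whose ends have different colours. Let $\nu\geq1$ be the maximum number of disjoint good paths.

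For $X\subseteq V(G)$, a component of $G'-X$ is \emph{$X$-live} if it contains the interior of a good path of $G-X$. A vertex of $G'$ that lies in no $X$-live component is \emph{$X$-dead}. A set $M\subseteq V(G')$ is \emph{$b$-robust} if, for every $X\subseteq V(G)$, at most $b|X|$ vertices of $M$ are $X$-dead.

\begin{lemma}\label{lem:robust}
\begin{itemize}
\item[(a)] For every $X\subseteq V(G)$ there is a set $A_0\subseteq A$ with $|A_0|\leq2\nu$ such that at most $\nu$ components are $(X\cup A_0)$-live.
\item[(b)] If $M$ is $b$-robust and the vertices of $M'$ are joined to $M$ by $|M'|$ disjoint paths in $G'$, then $M'$ is $(b+1)$-robust.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), take a maximal family of disjoint good paths in $G-X$ with interiors in distinct components of $G'-X$, and let $A_0$ be the set of their ends. For (b), if a vertex of $M'$ is $X$-dead, then its path meets $X$ or ends in an $X$-dead vertex of $M$.
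\end{proof}

A \emph{rake} consists of a union $F$ of $\nu$ disjoint paths in $G'$ and an $A$-$V(F)$-linkage, whose paths are called \emph{teeth}, subject to two conditions. The first vertices of the teeth have distinct colours, and their last vertices form a $3$-robust set $M$. The vertices of $M$ are called \emph{marks}.

\begin{prop}\label{prop:rake}
There is a number $\kappa=O(p^{24})$, depending only on $p$, such that every rake has at most $\kappa\nu$ teeth.
\end{prop}

\subsection{Stalks and ports}\label{sec:stalks}

\begin{lemma}\label{lem:stalks}
Let $\mu,D\geq100$ be integers and let $m=\mu\nu$. Suppose that some rake has at least $2\cdot10^5\mu^2D^2\nu$ teeth. Then there exist
\begin{itemize}
\item at most $m$ disjoint paths, called \emph{stalks}, that start at \emph{roots} of distinct colours in $A$ and otherwise lie in $G'$,
\item a set $P\subseteq V(G')$ of at least $mD/12$ \emph{ports} on the stalks, with at most $D$ on each, and
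\item a subgraph $H$ of $G'$ whose intersection with the stalks is the vertex set $P$,
\end{itemize}
with the following property.
\begin{itemize}
\item[(R)] If $P'\subseteq P$, $X\subseteq V(G)$, and $|P'|>|X|+\nu$, then some good path of $G-X$ has its interior in $H-P$, and this interior is joined to $P'$ by a path in $H-X-(P\setminus P')$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta=1/(40\mu D)$ and $B=10^4\mu D$. Choose $n\geq16mD$ disjoint subpaths of $F$, each starting at a mark and containing exactly $B$ marks. Prepend to each subpath the tooth at its first vertex, and delete the end of this tooth in $A$. The resulting disjoint paths of $G'$ are the \emph{blocks}. The stalks will be initial segments of blocks, with the deleted vertices restored as roots.

A \emph{cut} is a pair $(U,W)$ of subsets of $V(G')$ such that $W$ contains $U$ and all neighbours of $U$ in $G'$. Its \emph{cost} is $|W\setminus U|$ plus the number of blocks meeting $U$. For each block, add to $G'$ a \emph{sink} adjacent to all vertices of that block. For $S\subseteq V(G')$, let $\rho(S)$ be the maximum size of a linkage from $S$ to the sinks. Then $\rho$ is the rank function of a matroid (a gammoid). By Menger's theorem, $\rho(S)$ is the minimum cost of a cut with $S\subseteq W$.

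Let $Q_i(S)$ be the vertex set of the shortest initial segment of block $i$ whose addition to $S$ increases $\rho$ by $D$, or of the whole block if there is no such segment. By submodularity, $S\subseteq S'$ implies $Q_i(S)\subseteq Q_i(S')$.

Choose blocks $i_1,\dots,i_m$ independently and uniformly at random. Starting from empty sets, we construct by a fixed rule sets $S_t$ and maximum linkages $\mcl_t$ from $S_t$ to the sinks, such that $\mcl_t$ uses the sink of every block that it meets.

If block $i_t$ meets $S_{t-1}$ or $\mcl_{t-1}$, then step $t$ is \emph{wasted} and nothing changes. Otherwise, \emph{segment $t$} is $Q_{i_t}(S_{t-1})$, and we add it to $S_{t-1}$ to obtain $S_t$. By (F1) there is a maximum linkage from $S_t$ that retains the first vertices of $\mcl_{t-1}$. While one of its paths meets a block with an unused sink, we divert that path to this sink. This shortens the linkage, so the process ends with a suitable $\mcl_t$. Note that $\rho(S_m)\leq mD$, and that exactly $D$ paths of $\mcl_m$ start in each segment that is not a whole block.

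\begin{claim}\label{clm:cut}
For some outcome there are at least $m/5$ segments, none a whole block, and a cut $(U,W)$ such that $W$ contains these segments, $|W\setminus U|\leq4mD$, and $|M\cap W|\leq24mD$.
\end{claim}
\begin{proof}
Run the process a second time, independently, to obtain sets $S'_t$, and let $S'=S'_m$. For each block $i$, fix a cut of minimum cost whose second set contains $S'\cup Q_i(S')$. Write $(U_t,W_t)$ for the cut of block $i_t$. Its cost is at most $\rho(S')+D$.

For $J\subseteq\{1,\dots,m\}$ and $1\leq j\leq|J|$, let $U^j$ consist of the vertices lying in $U_t$ for at least $j$ indices $t\in J$, and define $W^j$ likewise. Then $(U^j,W^j)$ is a cut with $S'\subseteq W^j$, so its cost is at least $\rho(S')$. We have $\sum_j|W^j\setminus U^j|=\sum_{t\in J}|W_t\setminus U_t|$, and a block meeting $U^j$ meets at least $j$ of the sets $U_t$. So the costs of these $|J|$ cuts sum to at most $|J|(\rho(S')+D)$. Each cost is therefore at most $\rho(S')+|J|D\leq2mD$. In particular, $W^1$ meets at most $2mD$ blocks.

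Call $t$ \emph{typical} if
\begin{itemize}
\item[(i)] step $t$ of the first run is not wasted,
\item[(ii)] block $i_t$ avoids $W_s$ for every $s\neq t$, and
\item[(iii)] $Q_{i_t}(S_{t-1})\subseteq Q_{i_t}(S')$.
\end{itemize}
Each of (i) and (ii) forbids at most $2mD$ blocks, chosen independently of $i_t$, and so fails with probability at most $1/8$. The sets $S_{t-1}$ and $S'_{t-1}$ are independent, identically distributed, and independent of $i_t$. Since initial segments of a block are nested, $Q_{i_t}(S_{t-1})\subseteq Q_{i_t}(S'_{t-1})$ holds with probability at least $1/2$, and this implies (iii). Hence we may fix an outcome with at least $m/4$ typical indices.

Take $J=\{1,\dots,m\}$ and $Y=(W^1\setminus U^1)\cup(W^2\setminus U^2)$, so that $|Y|\leq4mD$. If $t$ is typical, then segment $t$ lies in $W_t\setminus W^2$. A component $K$ of $G'-Y$ that meets this segment therefore lies in $U^1\setminus W^2$. Each vertex of $K$ belongs to exactly one set $W_s$, and it belongs to the corresponding $U_s$. Adjacent vertices of $K$ have the same index $s$, so $K$ lies in $U_t$. Consequently no component of $G'-Y$ meets two typical segments.

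Choose $A_0$ for $Y$ as in Lemma \ref{lem:robust}(a), and discard the at most $\nu\leq m/100$ typical segments that meet a $(Y\cup A_0)$-live component. Let $U$ be the union of the components of $G'-Y$ meeting the remaining typical segments, and let $W=U\cup Y$. All vertices of $W$ are $(Y\cup A_0)$-dead, so $|M\cap W|\leq3(4mD+2\nu)\leq24mD$. Thus at most $24mD/B\leq m/50$ of the remaining segments are whole blocks, and we discard these too.
\end{proof}

The segments from Claim \ref{clm:cut}, with their roots, are the stalks. Among all cuts whose second set contains these segments, choose $(U_0,W_0)$ minimizing
\[
|W_0\setminus U_0|+\eta\,|M\cap U_0|,
\]
and let $Y_0=W_0\setminus U_0$. By the claim, the minimum is at most $5mD$. In particular, at most $5mD/(\eta B)=mD/50$ blocks are contained in $U_0$.

At least $mD/5$ paths of $\mcl_m$ start on stalks. Discard those ending at the sink of one of the blocks $i_1,\dots,i_m$ or of a block contained in $U_0$. At least $mD/6$ paths remain. In each of them, replace the sink by its block. We obtain connected subgraphs of $G'$, each of which meets $Y_0$ and meets the stalks in just one vertex. No vertex lies in more than two of them.

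By (F2), there is a linkage $\mathcal K$ of size at least $mD/12$ from the first vertices of these paths to $Y_0$. Its paths lie in $W_0$ and meet the stalks only in their first vertices. Let $P$ and $T$ be the sets of first and last vertices of $\mathcal K$. Let $H$ consist of $\mathcal K$, the graph $G'-W_0$, and all edges between $T$ and $G'-W_0$.

It remains to prove (R). Let $T'$ be the set of last vertices of those paths of $\mathcal K$ that start in $P'$ and avoid $X$. Let $R$ be the union of the components of $G'-W_0-X$ with a neighbour in $T'$, and let $X'=X\setminus(A\cup W_0)$. Then $(U_0\cup T'\cup R,\,W_0\cup R\cup X')$ is a cut, and minimality gives
\[
\eta\,|M\cap(T'\cup R)|\geq|T'|-|X'|\geq|P'|-|X|>\nu.
\]
So $T'\cup R$ contains more than $40mD$ marks. Since $|X|\leq|P|\leq|Y_0|\leq5mD$, at most $30mD$ marks are $(X\cup Y_0)$-dead. Hence some component in $R$ is $(X\cup Y_0)$-live, and (R) follows.
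\end{proof}

\subsection{Finding nonzero ears}\label{sec:find}

We keep the notation of Lemma \ref{lem:stalks}. The \emph{height} of a port is the weight of the subpath of its stalk from the root to the port. The subpath of a stalk between two ports of equal height is zero.

\begin{lemma}\label{lem:ears}
There is an absolute constant $c_1$ with the following property. If $\mu\geq p^3$ and $P_0$ is a set of $N\geq c_1p^5m$ ports of equal height, then $H-(P\setminus P_0)$ contains at least $N/84$ disjoint nonzero $P_0$-paths.
\end{lemma}
\begin{proof}
Suppose not. By Theorem \ref{thm:nonzero}, a set $X_0$ of at most $N/4$ vertices meets all these paths. Let $P_1=P_0\setminus X_0$ and $H_1=H-(P\setminus P_0)-X_0$. Let $H^+$ be the union of $H_1$ and all subpaths of stalks with both ends in $P_1$. Every $P_1$-path in $H^+$ is zero. Let $W$ be the set given by Lemma \ref{lem:closure} for $H^+$ and $P_1$.

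An \emph{$\ell$-leg} is an $A$-$P_1$-path of weight $\ell$ whose vertices other than the first lie in $H_1$. Its \emph{colour} is that of its first vertex. Its \emph{head} is its first vertex in $W$, and its \emph{neck} is its subpath from $A$ to the head. The neck has weight $\ell$.

The \emph{guards} of a leg are its first vertex, its head, and the neighbours in $W$ of the component of $H^+-W$ containing the interior of its neck, if this interior is nonempty. There are at most three guards. Any leg that meets the neck contains a guard, and any leg that meets the interior of the neck contains one of the at most two guards in $W$.

\begin{claim}\label{clm:legs}
For each $\ell\in\Gamma$ there is a set $X_\ell$ of at most $N/(4p)$ vertices such that, in $G-X_\ell$, no port is the end of an $\ell$-leg and a $(-\ell)$-leg of different colours.
\end{claim}
\begin{proof}
Let $r=1000p$, $s=\lceil N/r\rceil$, $h=4r+1$, and $L=2400prh^2=O(p^4)$.

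As long as possible, choose $s$ disjoint $\ell$-legs ending at ports that have not yet received one. There are at most $r$ rounds. By Corollary \ref{cor:menger}, fewer than $12s$ vertices meet all $\ell$-legs to the remaining ports. Do the same for $-\ell$, and let $X_1$ be the union of the two hitting sets, so that $|X_1|\leq N/(20p)$. Let $V$ be the set of ports that received both an $\ell$-leg and a $(-\ell)$-leg. We call these legs \emph{positive} and \emph{negative}, respectively. Every vertex lies on at most $2r$ of them.

Divide $V$ into \emph{groups} of $L$ ports that are consecutive in $V$ along a stalk, leaving fewer than $mL$ ports over. In each group choose $2h$ distinct ports at random. Select the positive legs of the first $h$ and the negative legs of the others.

A \emph{conflict} is an ordered pair of distinct selected legs such that the second meets the neck of the first. There are at most $12rN$ possible conflicts, and each occurs with probability at most $2h^2/L^2$. Fix a selection with at most $24rh^2N/L^2$ conflicts, and discard one group involved in each conflict. The discarded groups contain at most $N/(100p)$ ports. From now on we consider only the other groups and their selected legs, and a \emph{head} means the head of such a leg, with its sign and colour.

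Obtain $H^\circ$ from $H^+$ by deleting the interiors of the selected necks. For a group $g$, let $B_g$ be the union of the subpath of the stalk spanned by $g$ and the parts of its selected legs from the head onwards. This is a connected subgraph of $H^\circ$, and each vertex lies in at most $2r+1$ such subgraphs.

We observe the following. Suppose that $q$ walks in $H^\circ$ each join a positive head to a negative head of another colour, and that no vertex lies on more than $b$ of them. Then $q\leq4b\nu$. Indeed, assign each colour to one of two sides at random. For some assignment, at least $q/4$ walks join a positive head of the first side to a negative head of the second. By (F2) there are at least $q/(4b)$ disjoint paths of this kind. They are zero by Lemma \ref{lem:closure}, so adding the necks gives disjoint good paths.

Now take disjoint paths in $H^\circ$, each joining two heads of different colours. If the two heads of such a path have the same sign, let $g$ be the group of one of them. A head of the opposite sign in $g$ differs in colour from at least one of the two. So in every case the path, together with at most one graph $B_g$, contains a walk as in the observation. Each $B_g$ is used at most $2h$ times, so we may take $b=1+2h(2r+1)=O(p^2)$. By (F3), there is a set $X_2$ of $O(p^2\nu)$ vertices such that no component of $H^\circ-X_2$ contains heads of two colours.

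Form $G_1$ from $H^\circ-X_2$ by adding each $a\in A$ that lies on no selected leg, together with its edges to those components that contain no head of the colour of $a$. Let $U$ be the set of positive heads outside $X_2$. Disjoint $A$-$U$-paths of weight $-\ell$ in $G_1$ extend along necks to disjoint good paths. By Corollary \ref{cor:menger}, fewer than $12(\nu+1)$ vertices meet all these paths. Do the same for the negative heads and weight $\ell$, and let $X_3$ be the union of the two hitting sets.

Let $X_\ell$ consist of $X_1\cup X_2\cup X_3$, the guards of the selected legs, and all ports of $V$ that are left over, lie in a discarded group, or lie in a group $g$ for which $B_g$ meets $X_2\cup X_3$. Then
\[
|X_\ell|\leq\frac{N}{20p}+\frac{6hN}{L}+mL+\frac{N}{100p}+O(p^7\nu)\leq\frac{N}{4p}
\]
if $c_1$ is large enough, because $\nu\leq m/p^3$.

Suppose that a port is the end of an $\ell$-leg and a $(-\ell)$-leg that both avoid $X_\ell$. Then it lies in a group $g$ with $B_g$ disjoint from $X_2\cup X_3$, so all heads of $g$ have the same colour. Suppose that the $(-\ell)$-leg $Q$ has a different colour. Since $Q$ avoids the guards of the selected legs, it lies in $G_1$.

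At most $4r<h$ selected legs meet the interior of the neck of $Q$, so some positive leg of $g$ does not. From the head of $Q$, walk along $Q$, then along the stalk, and then back along this positive leg to its head. This walk avoids the interior of the neck of $Q$. Hence that neck extends to an $A$-$U$-path of weight $-\ell$ in $G_1-X_3$, a contradiction. By symmetry, both legs have the colour of the heads of $g$.
\end{proof}

Let $X$ be the union of $X_0$ and all the sets $X_\ell$, so that $|X|\leq N/2$. Call a good path of $G-X$ \emph{accessible} if its interior lies in $H_1-P_1$ and is joined to $P_1$ in $H_1-X$.

Suppose that the interior of some accessible path is separated from $P_1$ in $H_1-X$ by at most two vertices. Add these vertices and the two ends of the path to $X$, and repeat as long as possible. A path treated in this way is disjoint from every path that is accessible afterwards, so there are at most $\nu$ repetitions. At the end $|X|\leq N/2+4\nu<N-\nu$.

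By (R) there is still an accessible path $Q$, and now three disjoint paths in $H_1-X$ join $P_1$ to its interior. Let $Z$ be the one whose end $z$ on $Q$ lies between the other two ends. These paths and $Q$ contain a 3-fan from $z$ to $P_1$, so $Z$ is zero by Lemma \ref{lem:closure}. The two halves of $Q$ at $z$, each followed by $Z$, are legs of opposite weights and different colours ending at the same port. This contradicts Claim \ref{clm:legs}.
\end{proof}

\subsection{Using nonzero ears}\label{sec:use}

An \emph{ear} of a path $I$ is a $V(I)$-path. Disjoint ears are \emph{in series} if the subpaths of $I$ between their ends are pairwise disjoint. The next lemma shows that three disjoint paths leaving $I$ provide a way out of a long series of nonzero ears, however they cross the ears.

\begin{lemma}\label{lem:rails}
Let $I$ be a path starting at $a$ with $20000p^2$ disjoint nonzero ears in series, such that every subpath of $I$ between two ends of ears is zero. Let $L_1,L_2,L_3$ be disjoint paths that start on $I$ beyond all the ears, are otherwise disjoint from $I$, and end outside $I$ and the ears. Then for the last vertex $e$ of one of these paths, the union of $I$, the ears, and $L_1,L_2,L_3$ contains $a$-$e$-paths of all weights.
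\end{lemma}
\begin{proof}
Suppose not. We call $L_1,L_2,L_3$ the \emph{rails}. Within the union of the rails and the ears, rechoose the rails, keeping their sets of first and last vertices, so that they have as few edges outside the ears as possible. They still meet $I$ only in their first vertices.

If some rail avoids $p-1$ ears, then we follow $I$, using any subset of these ears, and continue along that rail. By (F6) we obtain all weights. Hence all but at most $3p$ ears meet all three rails.

\begin{claim}
There are at least $1100p^2$ ears that meet all three rails and can be ordered so that, on each rail, all vertices of an earlier ear precede all vertices of a later one.
\end{claim}
\begin{proof}
Number the ears meeting all rails as $R_1,\dots,R_q$ in the order of their first vertices on $L_1$. Let $f_s$ be the edge of $L_1$ entering $R_s$ for the first time; it lies in no ear. By minimality and Menger's theorem, $f_s$ together with one vertex of $L_2$ and one vertex of $L_3$ separates the first vertices of the rails from the last ones, in the union of the rails and the ears.

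Call an ear \emph{exceptional} for $s$ if it contains one of these two vertices. Any other ear $R_i$ lies before the separator on all rails if $i<s$, and after it on all rails if $i\geq s$. At least $q/2$ ears are exceptional for at most four values of $s$. Take every ninth of these. For two chosen ears $R_i,R_j$ with $i<j$, there is an $s$ with $i<s\leq j$ for which neither is exceptional. This gives at least $q/18$ ears as required.
\end{proof}

For $i\neq j$, an \emph{$(i,j)$-crossing} is a subpath of an ear that meets $L_i$ only in its first vertex and $L_j$ only in its last. It is a \emph{rung} if it avoids the third rail. The rungs of each ear in the claim join two or three pairs of rails. Keep at least a quarter of these ears for which the set of such pairs is the same, and divide them into at least $55p^2$ \emph{windows} of four consecutive ears.

The graph of a window consists of its four ears, with their ends on $I$ deleted, and the minimal subpath of each rail $L_i$ containing its intersection with these ears. Denote the first and last vertices of this subpath by $s_i$ and $t_i$. Distinct windows have disjoint graphs. A window is \emph{rigid} if, for each $i$, all $s_i$-$t_i$-paths in its graph have the same weight. If $p-1$ windows fail this condition for the same $i$, then (F6) gives all weights along $I$ and $L_i$. So at least $54p^2$ windows are rigid.

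\begin{claim}\label{clm:rigid}
In a rigid window, the first ear contains a nonzero path from $I$ to a rail $L_j$ that meets $L_j$ only in its last vertex and avoids one of the other rails.
\end{claim}
\begin{proof}
For a vertex $v$ of the window on $L_i$, let $\phi(v)$ be the weight of the subpath of $L_i$ from $s_i$ to $v$. For a crossing $C$ from $u$ to $v$, let $d(C)=\phi(u)-\phi(v)$.

Let $C$ and $C'$ be $(i,j)$-crossings in an earlier and a later ear of the window. Leaving $L_i$ along $C$ and returning along $C'$ does not change the weight, and the same holds with $L_j$ in place of $L_i$. Thus
\[
\gamma(C)+\gamma(C')\pm\bigl(d(C)-d(C')\bigr)=0
\]
for both signs. So $d(C)=d(C')$ and $\gamma(C)=-\gamma(C')$. Every ear has an $(i,j)$-crossing, so comparing three ears shows that all $(i,j)$-crossings are zero and have the same value $d_{ij}$ of $d$.

Next let $\{i,j,l\}=\{1,2,3\}$. Take an $(i,j)$-rung and a $(j,l)$-rung in different ears among the first three, and let $v$ and $v'$ be their ends on $L_j$. Starting at $s_i$, follow $L_i$, the first rung, $L_j$ from $v$ to $v'$, the second rung, $L_l$, an $(l,i)$-crossing in the fourth ear, and $L_i$ to $t_i$. This is a path, and its weight minus $\phi(t_i)$ equals
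\[
d_{ij}+d_{jl}+d_{li}+
\begin{cases}
0&\text{if $v$ precedes $v'$ on $L_j$,}\\
2(\phi(v)-\phi(v'))&\text{otherwise.}
\end{cases}
\]
By rigidity this expression vanishes. All the ears have rungs between the same pairs of rails, so the first case occurs for some choice of rungs, and $d_{ij}+d_{jl}+d_{li}=0$. Hence $\phi(v)=\phi(v')$ in the second case, and by symmetry in the first case as well.

It follows that if a rail is joined by rungs to both other rails, then $\phi$ is constant on the ends on that rail of all rungs in the first three ears. At least one rail has this property. Since the values $d_{ij}$ are constant, the conclusion holds on the other rails too.

Now traverse the first ear. Two successive rungs, together with the part of the ear between them, form either a crossing or a path that meets some rail only in its two ends. A crossing is zero. In the other case, the path can replace a zero subpath of that rail, and so it is zero by rigidity. The rungs themselves are zero, so the ear is zero from the start of its first rung to the end of its last.

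The whole ear is nonzero. Reversing it if necessary, we may assume that the part before the first rung is nonzero. This part meets only one rail, and together with the first rung it is the required path.
\end{proof}

At least $9p^2$ of the paths from Claim \ref{clm:rigid} end on the same rail $L_j$ and avoid the same rail $L_l$. By (F4), we can choose $3p$ of them whose orders along $I$ and along $L_j$ agree or are opposite. Divide them into consecutive triples.

For a triple $N_1,N_2,N_3$, let $E_{xy}$ be the ear of $I$ formed by $N_x$, $N_y$, and the subpath of $L_j$ between them. Then
\[
\gamma(E_{12})+\gamma(E_{23})-\gamma(E_{13})=2\gamma(N_2)\neq0,
\]
so one of these three ears is nonzero. We obtain $p$ disjoint nonzero ears in series that avoid $L_l$. As at the start of the proof, (F6) gives all weights, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rake}]
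Let $c_2$ be a sufficiently large absolute constant. Put $\mu=c_2p^3$, $D=c_2p^9$, and $\kappa=2\cdot10^5\mu^2D^2$. Suppose that some rake has more than $\kappa\nu$ teeth, and apply Lemma \ref{lem:stalks}.

At least $mD/(12p)$ ports have the same height $\alpha$. By Lemma \ref{lem:ears}, there are $E\geq mD/(1008p^2)$ disjoint paths in $H$ that join ports of height $\alpha$, meet the stalks only in their ends, and all have the same weight $w\neq0$. These paths form the edges of a multigraph $\Sigma$, possibly with loops, whose vertices are the stalks. Its maximum degree is at most $D$.

A path of $j\geq1$ edges in $\Sigma$ gives a root-to-root path of weight $2\alpha+jw$ in $G$. Hence every path of $p$ edges in $\Sigma$ yields a good path, and a maximal family of disjoint such paths has at most $\nu$ members. Delete their vertices from $\Sigma$. This removes at most $(p+1)\nu D\leq E/4$ edges.

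By (F5), the remaining edges fall into at most $pm$ parallel classes, where the loops at one vertex count as a class. Let $n=20000p^2+3$. The classes with fewer than $4n^3$ edges contain at most $4n^3pm\leq E/4$ edges in total. Choosing larger classes greedily, we find $N\geq E/(4D)\geq100\nu$ of them that involve pairwise disjoint sets of stalks.

Each chosen class yields an initial segment of a stalk with $n$ disjoint nonzero ears in series, all ending at ports of height $\alpha$. To see this, consider first a class of loops, and the subpaths of the stalk that they span. Either $n$ of these subpaths are disjoint, and we are done, or $4n^2$ of them share an edge. In the latter case, and also for a class joining two stalks, we have $4n^2$ paths between an initial segment of a stalk and a disjoint subpath $J$ of a stalk. By (F4), $2n$ of them attach in monotone order on both. Joining consecutive pairs along $J$ gives $n$ ears of weight $2w$ in series.

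Call the first ends of the last three of these ears \emph{outlets}. The \emph{unit} of the class consists of the stalk up to its last outlet together with the first $n-3$ ears. The units are disjoint connected subcubic graphs, and each contains exactly one vertex of $A$, its root.

Let $P'$ be the set of all $3N$ outlets. A \emph{link} is a $P'$-path in $H-(P\setminus P')$ joining outlets of different units. Take a maximum family of $q$ disjoint links. By (F3), a set $X$ of at most $2q$ vertices meets all links.

Take a maximal family of disjoint good paths in $G-X$ whose interiors lie in $H-P$ and in distinct components of $H-X-(P\setminus P')$. It has at most $\nu$ members, and each of their components contains at most three outlets. Remove these outlets from $P'$ and add the ends of the paths to $X$. By maximality, the conclusion of (R) fails for the resulting sets. Hence $3N-3\nu\leq2q+3\nu$. So our links cover all but at most $6\nu$ outlets, and at least $N/2$ units have all three outlets covered.

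For each such unit, follow its three links until they first meet another unit, and apply Lemma \ref{lem:rails}. We obtain a vertex of another unit, its \emph{exit}, that is joined to its root by paths of all weights. These paths use only the unit and its three truncated links, and they meet other units only at the exit.

Say that two such units \emph{clash} if they share a link or if one contains the exit of the other. The graph of clashes has average degree at most $5$, so we can choose at least $N/12$ units no two of which clash. Their exits are distinct and lie in unchosen units.

Consider an unchosen unit containing $x\geq1$ of these exits. In a spanning tree of it, distinguish the exits and the root. This tree contains at least $x/3$ disjoint paths joining pairs of distinguished vertices. Indeed, hang the tree from a leaf and repeatedly remove a minimal subtree, consisting of a vertex and its descendants, that has at least two distinguished vertices. Each such subtree has at most three.

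Each of these paths joins an exit to a root or to another exit. Since each exit is joined to the root of its own unit by paths of all weights, the path extends to a good path. We obtain at least $N/36>\nu$ disjoint good paths, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We apply Proposition \ref{prop:rake} twice. The first application compares the packing number with its fractional relaxation, and the second compares this relaxation with the hitting number.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By subdividing edges, we may assume that $A$ is independent. Let $\nu$ be the maximum number of disjoint zero $A$-paths and let $\tau$ be the minimum size of a set meeting them all. We may assume that $\nu\geq1$.

Let $\tau^*$ be the maximum total value of a fractional packing of zero $A$-paths. By linear programming duality, there is a function $x:V(G)\to[0,1]$ of total value $\tau^*$ whose sum on each zero $A$-path is at least $1$.

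\medskip\noindent\emph{Step 1: $\tau^*\leq(4\kappa+3)\nu$.}
Give the vertices of $A$ distinct colours. Let $F$ be the union of the interiors of the paths in a maximum packing, and fix an optimal fractional packing. Its paths through the $2\nu$ ends of the maximum packing have total value at most $2\nu$. Each of its other paths meets $F$; assign the value of that path to one of its vertices in $F$.

Every vertex receives at most $1$, so $F$ has at least $(\tau^*-3\nu)/2$ disjoint subpaths that each receive at least $1$. Let $M_0$ contain one vertex from each. For any set $X$, a path assigned to an $X$-dead vertex meets $X$, so the $X$-dead vertices receive at most $|X|$ in total. A subpath containing an $X$-dead vertex either meets $X$ or is entirely $X$-dead. Hence $M_0$ is $2$-robust.

If $X$ separates $A$ from $M_0$, then all of $M_0$ is $X$-dead. So there is an $A$-$M_0$-linkage of size at least $|M_0|/2$. Truncate its paths at their first vertices in $F$. By Lemma \ref{lem:robust}(b) we obtain a rake, and therefore $(\tau^*-3\nu)/4\leq\kappa\nu$.

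\medskip\noindent\emph{Step 2: $\tau\leq(4\kappa+4)\tau^*$.}
Obtain $G_1$ by deleting the at most $4\tau^*$ vertices $a\in A$ with $x(a)\geq1/4$, and let $t$ be the hitting number of zero $A$-paths in $G_1$. It suffices to show that $t\leq4\kappa\tau^*$, so assume that $t\geq1$.

Form $G_2$ from $G_1$ by splitting each vertex $a\in A$ into vertices of degree one, all with colour $a$. The good paths of $G_2$ correspond to the zero $A$-paths of $G_1$. The sum of $x$ on the interior of each exceeds $1/2$, so the maximum number $\nu_2$ of disjoint good paths in $G_2$ is at most $2\tau^*$. Let $F$ be the union of the interiors of $\nu_2$ such paths. As the split vertices have degree one, every good path meets $F$.

Let $X^*$ be a minimum set meeting all good paths of $G_2$. Replacing split vertices by their neighbours, we may assume that $X^*$ contains no split vertex. For any $X$, the union of $X$ and the vertices of $X^*$ that are not $X$-dead also meets all good paths. Hence $X^*$ is $1$-robust in $G_2$.

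A set separating $A$ from $X^*$ in $G_1$ meets every zero $A$-path of $G_1$. So $G_1$ has an $A$-$X^*$-linkage of size $t$. By Lemma \ref{lem:robust}(b), the set $Z$ of second vertices of its paths is $2$-robust in $G_2$.

If $X$ separates $Z$ from $F$ in $G_1-A$, then all of $Z$ is $X$-dead. So $G_1-A$ has a $Z$-$V(F)$-linkage of size at least $t/2$, and its last vertices form a $3$-robust set. Prepending the edges from $A$ to $Z$ gives teeth whose first vertices have distinct colours. We have constructed a rake in $G_2$, so $t/2\leq\kappa\nu_2\leq2\kappa\tau^*$, as required.

\medskip
Together the two steps give $\tau\leq(4\kappa+4)(4\kappa+3)\nu=O(p^{48}\nu)$. If there are no $k$ disjoint zero $A$-paths, then $\nu\leq k-1$, and the theorem follows.
\end{proof}

\end{document}
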